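\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\csd}{c^{*}\hspace{-3pt}d}

\begin{document}

\title{A short proof of the closure property\\ of contraction-depth of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bria\'nski, Kr\'al' and Lamaison showed that, apart from degenerate cases,
the least contraction-depth of an extension of a matroid $M$
exceeds the contraction$^*$-depth of $M$ by exactly one.
We give a short self-contained proof of their theorem.
An optimal extension is assembled along a decomposition tree
from direct sums and Higgs lifts,
and its properties are verified in a single induction.
\end{abstract}

\section{Introduction}
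\label{sec:intro}

The tree-depth of a graph can be described by a recursive removal of vertices,
or by a rooted forest whose closure contains the graph~\cite{NesO12}.
For matroids, these two points of view lead to different parameters.
The recursive one is contraction-depth,
studied by DeVos, Kwon and Oum~\cite{DevKO20}.
The one based on a rooted tree is contraction$^*$-depth,
defined under the name branch-depth by Kardo\v s, Kr\'al', Liebenau and Mach~\cite{KarKLM17}.
The latter has found use in integer programming,
where it determines how far row operations can reduce
the dual tree-depth of a constraint matrix~\cite{ChaCKKP22}.

Bria\'nski, Kr\'al' and Lamaison~\cite{BriKL} found the exact relation between the two parameters.
In its statement, $\cd$ stands for contraction-depth, $\csd$ stands for contraction$^*$-depth, and
$M'\sqsupseteq M$ means that $M'$ is an \emph{extension} of $M$,
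i.e., a matroid that has $M$ as a restriction.

\begin{theorem}[Bria\'nski, Kr\'al' and Lamaison]
\label{thm:main}
If a matroid $M$ is empty, or if it has a coloop and all its elements are loops or coloops,
then $\csd(M)=\cd(M)\in\{0,1\}$.
Every other matroid $M$ satisfies
\[\csd(M)=\min_{M'\sqsupseteq M}\cd(M')-1.\]
\end{theorem}

The difficulty lies in constructing an extension of small contraction-depth.
In~\cite{BriKL}, its independent sets are defined by a procedure that
places tokens on a tree and moves them towards the root.
The independence axioms, the fact that $M$ is a restriction, and the bound on the depth
are then each derived from this procedure, which takes eleven lemmas and two theorems in total.
More recently, Balab\'an, Hlin\v en\'y, Jedelsk\'y and Pek\'arkov\'a~\cite{BalHJP26}
placed both parameters in a general framework of recursive depth measures,
in which they also consider closure properties.
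Their tools include relatively free single-element extensions, which will not be needed here.
The proof in~\cite{BriKL} is the only proof of Theorem~\ref{thm:main} that we know in detail,
and it is our point of comparison.

We obtain the extension from two elementary lemmas and one induction.
The main idea is not to preserve the matroid at the intermediate stages,
but to maintain only a \emph{quotient} of it and to keep track of one rank.
We climb the decomposition tree, starting with matroids of rank zero at the leaves.
At each vertex we take a direct sum, which costs nothing in contraction-depth.
Along each edge we take a Higgs lift, which gains one in rank and costs at most one in contraction-depth.
Since the tree has $\rank(M)$ edges,
we arrive at the root with an extension of a quotient of $M$ of full rank,
and the only such quotient is $M$ itself.

Several ingredients come from earlier work.
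From~\cite{BriKL} we take the plan of indexing the new elements by the tree,
the use of the matroids obtained by contracting everything outside a subtree, and
the estimate~\eqref{eq:room} on their ranks.
Our proof of the easier inequality adapts that of~\cite[Theorem 3]{BriKL}.
The lift goes back to Higgs~\cite{Hig68}.
The device of applying it after adding coloops to one matroid and loops to the other is also known;
for instance, it defines the free splice of Bonin and Schmitt~\cite{BonS11}.
Our contribution is the induction on quotients that combines these ingredients.
Everything that we use beyond textbook facts is proved below.

Section~\ref{sec:prelim} fixes the notation, and
Section~\ref{sec:upper} contains the easier inequality.
The two lemmas on quotients are in Section~\ref{sec:aux}.
In Section~\ref{sec:main} we construct the extension and deduce Theorem~\ref{thm:main}.
Section~\ref{sec:concl} relates the construction to the original one.

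\section{Preliminaries}
\label{sec:prelim}

All matroids are finite, and undefined terms are as in Oxley's book~\cite{Oxl11}.

\subsection{Basic definitions from matroid theory}

A set $X$ \emph{spans} an element $e$ in a matroid $L$ if $\rank_L(X\cup\{e\})=\rank_L(X)$;
every superset of $X$ then spans $e$ as well.
We write $\overline{A}$ for the complement of a set $A$ in the ground set of $L$.
The contraction $L/\overline{A}$ has ground set $A$ and rank function
\[\rank_{L/\overline{A}}(X)=\rank_L(X\cup\overline{A})-\rank_L(\overline{A}).\]
The \emph{direct sum} of matroids $N_1,\ldots,N_k$ on disjoint sets $A_1,\ldots,A_k$
is the matroid on $A_1\cup\cdots\cup A_k$ in which $X$ has rank $\sum_i\rank_{N_i}(X\cap A_i)$.
Every matroid is the direct sum of its components, and
its one-element components are exactly its loops and coloops.

Let $Q$ and $L$ be matroids on the same ground set.
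We call $Q$ a \emph{quotient} of $L$
if the function $\rank_L-\rank_Q$ is non-decreasing with respect to inclusion.
Adding one element to a set raises its rank by zero or one,
so an equivalent condition is the following:
whenever $X$ spans $e$ in $L$, it also spans $e$ in $Q$.

\subsection{Depth parameters}

The \emph{contraction-depth} $\cd(N)$ of a matroid $N$ is $0$ if $N$ is empty, and $1$ if $N$ has one element.
For a larger matroid $N$,
it is $1+\min_{e}\cd(N/e)$ if $N$ is connected, and
the largest contraction-depth of a component of $N$ otherwise.
We record three consequences of the definition.
\begin{itemize}
\item[(C1)] $\cd(N)\le 1$ if and only if all elements of $N$ are loops or coloops.
\item[(C2)] The contraction-depth of a direct sum is the largest contraction-depth of a summand.
\item[(C3)] $\cd(N)\le\cd(N/e)+1$ for every element $e$ of $N$.
\end{itemize}
The first two are immediate.
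For (C3), note that the inequality holds for the component containing $e$, and
that contracting $e$ leaves the other components unchanged.

The \emph{height} of a rooted tree $T$ is the number of vertices of a longest path starting at the root, and
the \emph{depth} of $T$ is the number of edges of such a path.
The \emph{leaves} are the childless vertices, so the root of a one-vertex tree is a leaf.
We write $T[v]$ for the subtree rooted at $v$ that consists of $v$ and its descendants, and
$T\langle S\rangle$ for the smallest subtree that contains the root and a set $S$ of vertices.

Let $M$ be a matroid with ground set $E$.
A \emph{contraction$^*$-decomposition} of $M$, or briefly a \emph{decomposition},
consists of a rooted tree $T$ with $\rank(M)$ edges and
a map $f$ from $E$ to the leaves of $T$ such that
$T\langle f(X)\rangle$ has at least $\rank_M(X)$ edges for every $X\subseteq E$.
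For a vertex $v$, we let $T(v)$ be the set of those $e\in E$ for which $f(e)$ lies in $T[v]$.
The \emph{contraction$^*$-depth} $\csd(M)$ is the least depth of the tree in a decomposition of $M$.
A path with $\rank(M)$ edges rooted at one of its ends always gives a decomposition, so $\csd(M)\le\rank(M)$.

\section{Upper bound on contraction$^*$-depth}
\label{sec:upper}

We begin with the easier inequality.
By treating all restrictions of a matroid at once,
we avoid appealing to the minor-monotonicity of contraction$^*$-depth.

\begin{theorem}
\label{thm:upper}
If $M$ is a restriction of a matroid $N$, then $\csd(M)\le\max\{1,\cd(N)-1\}$.
\end{theorem}

\begin{proof}
We use induction on the size of $N$.
Since $\csd(M)\le\rank(M)\le\rank(N)$, we may assume that $\rank(N)\ge 2$.
Let $E$ be the ground set of $M$.

Suppose that $N$ has components $N_1,\ldots,N_k$ with $k\ge 2$.
Then $M$ is the direct sum of (possibly empty) restrictions $M_i$ of the matroids $N_i$.
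Take an optimal decomposition of each $M_i$ and identify the roots of the trees;
if $M_i$ has rank zero, send its elements, which are loops, to any leaf of the new tree.
Both ranks and numbers of edges add up over the summands, so this is a decomposition of $M$.
Hence $\csd(M)\le\max_i\csd(M_i)$, and the bound follows by induction.

Now suppose that $N$ is connected, and choose $e$ with $\cd(N/e)=\cd(N)-1$.
The matroid $N$ has no loops or coloops, and contraction creates no coloops.
So $N/e$ has positive rank and no coloops, and $\cd(N/e)\ge 2$ by (C1).
By induction, the restriction $M_0$ of $N/e$ to $E\setminus\{e\}$
has a decomposition $(T,f)$ of depth at most $\cd(N)-2$.
For every $X\subseteq E$ we have
\[\rank_{M_0}(X\setminus\{e\})=\rank_N(X\cup\{e\})-1\ge\rank_M(X)-1.\]
If $E$ does not span $e$ in $N$, then neither does any subset of $E$, so $M_0=M$ and we are done.
Otherwise $\rank(M_0)=\rank(M)-1$.
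Attach a new root above the root of $T$, and if $e\in E$, send $e$ to any leaf.
The new edge is counted for every non-empty set $X\subseteq E$,
so we obtain a decomposition of $M$ of depth at most $\cd(N)-1$.
\end{proof}

\section{Auxiliary results}
\label{sec:aux}

We need two ways of producing quotients.
The first will be used at the vertices of a decomposition tree.

\begin{lemma}
\label{lm:sum}
Let $A_1,\ldots,A_k$, where $k\ge 0$, be disjoint sets of elements of a matroid $L$, and
let $N_i$ be a quotient of $L/\overline{A_i}$ for each $i$.
Let $Q$ be the direct sum of $N_1,\ldots,N_k$ with all remaining elements of $L$ added as loops.
Then $Q$ is a quotient of $L$.
\end{lemma}

\begin{proof}
Suppose that $X$ spans $e$ in $L$.
If $e\in A_i$, then $X\cup\overline{A_i}$ spans $e$ in $L$,
so $X\cap A_i$ spans $e$ in $L/\overline{A_i}$ and therefore in $N_i$.
If $e$ lies in no $A_i$, then it is a loop of $Q$.
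In both cases $X$ spans $e$ in $Q$.
\end{proof}

The second will be used along the edges.
The matroid $N$ below is the \emph{Higgs lift of $Q$ towards $L$}.
Its existence is classical, see~\cite[Section 2]{BonS11},
and we include the standard argument.

\begin{lemma}
\label{lm:lift}
If $Q$ is a quotient of a matroid $L$, then
\[r(X)=\min\{\rank_L(X),\ \rank_Q(X)+1\}\]
is the rank function of a quotient $N$ of $L$.
Moreover, if some element is both a coloop of $L$ and a loop of $Q$, then $\cd(N)\le\cd(Q)+1$.
\end{lemma}

\begin{proof}
Let $\delta=\rank_L-\rank_Q$, which is a non-decreasing function.
The function $r$ is integer-valued and non-decreasing, and $0\le r(X)\le|X|$.
We check the submodular inequality for sets $X$ and $Y$.
If the same term attains the minimum for $X$ and for $Y$,
then the inequality follows from the submodularity of that term.
Otherwise, we may assume that $r(X)=\rank_L(X)$ and $r(Y)=\rank_Q(Y)+1$, and then
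\begin{align*}
r(X)+r(Y)&=\delta(X)+\rank_Q(X)+\rank_Q(Y)+1\\
&\ge\delta(X\cap Y)+\rank_Q(X\cap Y)+\rank_Q(X\cup Y)+1\\
&\ge r(X\cap Y)+r(X\cup Y).
\end{align*}
So $r$ is the rank function of a matroid $N$.
This matroid is a quotient of $L$ because $\rank_L-r=\max\{0,\delta-1\}$ is non-decreasing.

Let $e$ be a coloop of $L$ and a loop of $Q$.
Since $\delta\ge\delta(\emptyset)=0$, every set $X$ avoiding $e$ satisfies
\[r(X\cup\{e\})=\min\{\rank_L(X)+1,\ \rank_Q(X)+1\}=\rank_Q(X)+1.\]
Hence $N/e=Q\setminus e$, and (C3) and (C2) give $\cd(N)\le\cd(Q\setminus e)+1\le\cd(Q)+1$.
\end{proof}

\section{Main result}
\label{sec:main}

We now construct the extension.
The vertices of the decomposition tree are first added to $M$ as coloops,
and the extension is found among the quotients of the resulting matroid.

\begin{theorem}
\label{thm:depth}
If $(T,f)$ is a contraction$^*$-decomposition of a matroid $M$,
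then $M$ has an extension whose contraction-depth is at most the height of $T$.
\end{theorem}

\begin{proof}
Let $E$ be the ground set of $M$, and
let $L$ be obtained from $M$ by adding every vertex of $T$ as a new coloop.
For a vertex $v$, let $n_v$ be the number of vertices of $T[v]$, and set
\[A_v=T(v)\cup V(T[v])\qquad\text{and}\qquad L_v=L/\overline{A_v}.\]
Thus $L_v$ is the matroid $M/(E\setminus T(v))$ with the vertices of $T[v]$ added as coloops.
If $v$ is not the root, then $T\langle f(E\setminus T(v))\rangle$ contains no vertex of $T[v]$,
so it has at most $\rank(M)-n_v$ edges.
By the definition of a decomposition, every non-root vertex $v$ therefore satisfies
\begin{equation}
\rank_{L_v}(T(v))=\rank(M)-\rank_M(E\setminus T(v))\ge n_v.
\label{eq:room}
\end{equation}

Proceeding from the leaves to the root,
we find for every vertex $v$ a quotient $Q_v$ of $L_v$ such that
\begin{itemize}
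\item[(a)] $v$ is a loop of $Q_v$,
\item[(b)] $\rank_{Q_v}(T(v))=n_v-1$, and
\item[(c)] $\cd(Q_v)$ is at most the height of $T[v]$.
\end{itemize}
Suppose that $Q_w$ has been found for every child $w$ of $v$; this is vacuous if $v$ is a leaf.
For each child $w$, let $N_w$ be the Higgs lift of $Q_w$ towards $L_w$.
By \eqref{eq:room} and (b),
\[\rank_{N_w}(T(w))=\min\{\rank_{L_w}(T(w)),\ n_w\}=n_w.\]
As $w$ is a coloop of $L_w$ and a loop of $Q_w$,
Lemma~\ref{lm:lift} and (c) show that $\cd(N_w)$ is at most the height of $T[v]$.

Let $Q_v$ be the direct sum of the matroids $N_w$ with the remaining elements of $A_v$ added as loops.
The sets $A_w$ are disjoint subsets of $A_v$, and $N_w$ is a quotient of $L_w=L_v/(A_v\setminus A_w)$,
so $Q_v$ is a quotient of $L_v$ by Lemma~\ref{lm:sum}.
It satisfies (a) since $v$ lies in no $A_w$,
it satisfies (b) since $\sum_w n_w=n_v-1$, and
it satisfies (c) by (C2).
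This completes the induction.

Finally, let $v$ be the root, so that $L_v=L$, $T(v)=E$ and $n_v-1=\rank(M)$.
The non-decreasing function $\rank_L-\rank_{Q_v}$ vanishes on the empty set and, by (b), on $E$.
Hence it vanishes on every subset of $E$, that is, the restriction of $Q_v$ to $E$ is $M$.
By (c), $Q_v$ is the required extension.
\end{proof}

For example, let $M$ be the circuit on $\{1,2,3,4\}$.
Let the root of $T$ have a single child $a$, whose children are leaves $b$ and $c$
with $T(b)=\{1,2\}$ and $T(c)=\{3,4\}$.
Then $N_b$ and $N_c$ are the parallel classes $\{1,2,b\}$ and $\{3,4,c\}$.
The next lift $N_a$ turns them into two lines of a plane that meet in the new point $a$,
and contracting $a$ separates them again.

It remains to combine the two bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both parameters of the empty matroid are zero.
Suppose that $M$ is non-empty and all its elements are loops or coloops.
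Then $\cd(M)=1$, and no extension has smaller contraction-depth.
If $M$ has no coloop, then $\csd(M)=\rank(M)=0$ and the formula holds.
If $M$ has a coloop, then every decomposition tree has an edge,
so Theorem~\ref{thm:upper} with $N=M$ gives $\csd(M)=1=\cd(M)$.

In the remaining case, $M$ has a circuit with at least two elements, and so does every $M'\sqsupseteq M$.
Hence $\cd(M')\ge 2$ by (C1), and Theorem~\ref{thm:upper} gives $\csd(M)\le\cd(M')-1$.
Conversely, an optimal decomposition of $M$ has height $\csd(M)+1$,
so Theorem~\ref{thm:depth} provides $M'\sqsupseteq M$ with $\cd(M')-1\le\csd(M)$.
\end{proof}

\section{Conclusion}
\label{sec:concl}

The proof describes the rank function of the extension explicitly.
For a non-root vertex $v$ and a set $X\subseteq A_v$,
\[\rank_{N_v}(X)=\min\Bigl\{\rank_{M/(E\setminus T(v))}(X\cap E)+|X\setminus E|,\ \
1+\sum_{w}\rank_{N_w}(X\cap A_w)\Bigr\},\]
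where $w$ ranges over the children of $v$.
The extension is the direct sum of one loop and the matroids $N_v$ for the children $v$ of the root.

This formula also suggests an informal reading of the original construction.
Its first term has the same form as the number of tokens placed in a subtree in~\cite[Lemma 8]{BriKL},
and its second term reflects the rule that a vertex retains at most one token.
When that rule is expressed as a Higgs lift, every intermediate object is already a matroid and a quotient.
This is why neither an exchange argument on the tree
nor an analysis of the components of the final matroid is needed.

\end{document}
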